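# Covering matroids with hyperplanes: the trivial bound is asymptotically sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a matroid of rank $n+1$ cannot be covered by $t$ hyperplanes, but every proper subset of it can. Dao, Dhar, Łaba and Lund proved that it has at most $\binom{n+t}{n}$ elements if it is representable, and at most $1+t+\dots+t^n$ in general. They conjectured that the first bound always holds. We disprove this in every rank at least 3 and for every $t\ge2$. In each fixed rank we determine the maximum asymptotically: it is $(1+o(1))t^n$. For each fixed $t\ge 2$ the maximum is exponential in the rank, with base $t^{1-o(1)}$ as $t\to\infty$. As an application, smallest triple covers of tangles can be exponentially large.

## 1. Introduction

A matroid is *$(t+1)$-thick* if its ground set is not a union of $t$ hyperplanes [4]. It is *minimally* $(t+1)$-thick if, in addition, every proper subset lies in such a union. The 3-thick matroids are the *round* matroids.

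Let $h(n,t)$ be the largest size of a minimally $(t+1)$-thick matroid of rank $n+1$. This is a Helly number. It is the least $N$ such that a matroid of rank $n+1$ is covered by $t$ hyperplanes whenever each set of at most $N$ elements is.

**Previous results.** The best bounds I know of are those of Dao, Dhar, Łaba and Lund [1]:
$$\binom{n+t}{n}\le h(n,t)\le 1+t+\dots+t^n. \tag{1}$$
The upper bound is an elementary induction on the rank. By the polynomial method, they showed that the lower bound is the exact maximum among representable matroids.

They conjectured that the binomial bound holds for all matroids [1, §4]. They also recorded a structural conjecture of Campbell: every minimally $(t+1)$-thick matroid is a tightening of their example with $\binom{n+t}{n}$ points.

**New results.** Both conjectures are false, and the truth is near the other end of (1).

**Theorem 1.** For every fixed $n\ge2$, we have $h(n,t)=(1+o(1))\,t^n$ as $t\to\infty$.

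The conjectured value is therefore too small by a factor of asymptotically $n!$, even for points and lines. When the rank grows, the gap is between polynomial and exponential growth.

**Theorem 2.** For all $t\ge2$ and $n\ge65$, we have $h(n,t)\ge t^{\lfloor (n+1)/6\rfloor}$.

For example, there is a minimally round matroid of rank 72 with 4096 elements, whereas the conjectured maximum is 2628. For large $t$ we obtain the sharp exponent in all ranks at once.

**Theorem 3.** For every $\varepsilon>0$ there is $t_0$ such that $h(n,t)\ge t^{(1-\varepsilon)n}$ for all $t\ge t_0$ and all $n\ge1$.

A *triple cover*, or *witnessing set*, of a tangle is a set that meets the intersection of any three of its members. Grohe and Schweitzer [6] showed that every tangle of order $r$ has a triple cover of size bounded in terms of $r$. Seibt [10] improved the bound to $(3^r-1)/2$ and gave examples that need size cubic in $r$. We show that exponential size is necessary.

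**Corollary 4.** For every $r\ge66$, some matroid has a tangle of order $r$ with no triple cover of size less than $3^{\lfloor r/6\rfloor}$.

A related failure of a polynomial-method bound was known for blocking sets in non-Desarguesian planes [2]. In higher rank, the main difficulty is to extend a prescribed incidence structure to a matroid of the right rank. We give one construction for each theorem. Besides (1) and standard facts, we use one outside result, a matching theorem of Delcourt and Postle [3], and only for Theorem 1.

**Notation.** Each construction starts with a finite set $E$ of *points*, where each point $x$ has a finite set $A_x$ of *labels*. For a label $u$ and a set of labels $I$, put
$$H_u=\{x:u\in A_x\},\qquad F_I=\bigcap_{u\in I}H_u,\qquad F_\emptyset=E.$$
A hyperplane of a matroid on $E$ is *labelled* if it equals some $H_u$. We identify each labelled member of a cover with one such label. We write $S+x$ for $S\cup\{x\}$. In a matroid of rank $r$, a set is covered by $t$ hyperplanes exactly when it is a union of $t$ sets of rank less than $r$.

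## 2. Exponential growth for every $t$

The following lemma modifies the rank formula for transversal matroids.

**Lemma 5.** Suppose that any $k$ labels have fewer than $k$ common points, and let $r\ge3k-3$. Put $\phi(S,I)=r-|I|+|S\setminus F_I|$. Then
$$\rho(S)=\min\Big\{|S|,\ \min_{|I|<k}\phi(S,I)\Big\}$$
is a matroid rank function.

*Proof.* Clearly $\rho$ is increasing and $0\le\rho(S)\le|S|$. Checking the contribution of each point gives
$$|S|+\phi(T,J)\ge|S\cap T|+\phi(S\cup T,J),$$
$$\phi(S,I)+\phi(T,J)\ge\phi(S\cup T,I\cap J)+\phi(S\cap T,I\cup J).$$
Submodularity follows if $\phi(S\cap T,I\cup J)\ge\rho(S\cap T)$ whenever $|I|,|J|<k$. This holds by definition if $|I\cup J|<k$. Otherwise $|F_{I\cup J}|\le k-1$, and
$$\phi(S\cap T,I\cup J)\ge r-(2k-2)+|S\cap T|-(k-1)\ge|S\cap T|.\qquad\square$$

*Proof of Theorem 2.* Put $r=n+1$, $m=\lfloor r/6\rfloor\ge11$ and $k=2m+1$. Take $N=t^m$ points. For each point $x$, create a *class* $U_x$ of $t$ new labels, and give every point other than $x$ a uniformly random label from $U_x$. All choices are independent. With positive probability both of the following hold.

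(i) Any $k$ labels have fewer than $k$ common points.

(ii) If $X$ is a set of at most $t$ labels and is not a class, then more than $rt$ points have no label in $X$.

Indeed, (i) fails with probability at most $\binom{Nt}{k}\binom Nk t^{-k^2}\le 1/(k!)^2$.

For (ii), concavity of the logarithm gives $1-j/t\ge t^{-j/(t-1)}$ for $0\le j\le t-1$. Hence each point independently avoids $X$ with probability at least $t^{-t/(t-1)}\ge t^{-2}$. Since $t^{m-2}\ge2rt$, Chernoff's bound shows that (ii) fails with probability at most
$$(Nt)^t\exp(-t^{m-2}/8)\le\exp(-4t^2).$$

Apply Lemma 5. Each $H_u$ has rank less than $r$, and the $t$ sets $H_u$ with $u\in U_x$ cover $E\setminus\{x\}$.

Suppose that $E=S_1\cup\dots\cup S_t$ with every $\rho(S_i)<r$. For each $i$, either $|S_i|<r$, or $|S_i\setminus F_I|<|I|<k$ for some $I$. So either $S_i\subseteq H_{u_i}$ for some label $u_i$, or there are at least two choices of a label $u_i$ with $|S_i\setminus H_{u_i}|<r$.

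By (ii), every resulting set $\{u_1,\dots,u_t\}$ is a class. Classes are disjoint and $t\ge2$, so no $u_i$ can have two choices. Thus $S_i\subseteq H_{u_i}$ for all $i$, where $\{u_1,\dots,u_t\}=U_x$ for some $x$. Then $x$ is uncovered, a contradiction. Hence the matroid has rank $r$ and is minimally $(t+1)$-thick. $\square$

*Proof of Corollary 4.* Take the matroid above with $t=3$. Its connectivity function is $\lambda(X)=\rho(X)+\rho(E\setminus X)-r$. Let $\mathcal T=\{X:\rho(E\setminus X)<r\}$.

Every member of $\mathcal T$ has $\lambda<r$. If $\lambda(X)<r$, then $X$ or its complement is a member. By thickness, any three members intersect and no member is a singleton. These are the axioms for a tangle of order $r$. By minimality, each singleton is the intersection of three members, so the only triple cover is $E$. $\square$

## 3. Matroids from a cycle condition

Theorem 1 allows no loss in the rank, so it needs a finer construction. Fix $n\ge2$. For a nonempty set of points $X$, let $A(X)=\bigcap_{x\in X}A_x$, and put
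$$d(X)=0\ \text{ if }|X|=1,\qquad d(X)=n-|A(X)|\ \text{ if }|X|\ge2.$$
Assume that for all $m\ge2$ and all distinct points $x_1,\dots,x_m$, with $x_{m+1}=x_1$,
$$\sum_{i=1}^m d(\{x_i,x_{i+1}\})\ \ge\ d(\{x_1,\dots,x_m\})+1. \tag{C}$$
The case $m=2$ says that $d\ge1$ on pairs. In particular, $d$ is increasing.

Let $\mathcal F$ be a finite family of nonempty sets of points, with repetitions allowed. Let $\kappa(\mathcal F)$ be the number of components of the incidence graph between $\bigcup\mathcal F$ and $\mathcal F$. Define
$$c(\mathcal F)=\kappa(\mathcal F)+\sum_{X\in\mathcal F}d(X),\qquad \rho(S)=\min\Big\{c(\mathcal F):S\subseteq\bigcup\mathcal F\Big\}.$$
This resembles a Dilworth truncation, except that members may be linked through shared points.

**Proposition 6.** Under (C), $\rho$ is the rank function of a matroid of rank at most $n+1$ in which every $H_u$ is a flat. If the rank is $n+1$, then every unlabelled hyperplane is a union of at most $n$ sets, each of which is a singleton or has at least two common labels.

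A *cell* is a singleton, or a set $X$ with $|X|\ge2$ and $X=F_{A(X)}$. Every nonempty set lies in a cell with the same value of $d$. So the minimum defining $\rho$ is attained by a family of cells. We use three facts.

**(a)** If $Z\subseteq X\cap Y$ and $|Z|\ge2$, then $d(X\cup Y)\le d(X)+d(Y)-d(Z)$.

This holds because $A(X)\cup A(Y)\subseteq A(Z)$.

**(b)** If $x_1,\dots,x_m$ are as in (C) and $x_i,x_{i+1}\in X_i$, then $d(\bigcup X_i)\le\sum d(X_i)-1$.

To see this, start with $\{x_1,\dots,x_m\}$, add each $X_i$ using (a) with $Z=\{x_i,x_{i+1}\}$, and apply (C).

**(c)** If $F$ is a cell or some $H_u$, and if $\emptyset\ne Z\subseteq F$ and $z\notin F$, then $d(Z+z)\ge d(Z)+1$.

This is clear if $|Z|=1$. Otherwise some label common to $F$ is missing from $z$.

**Lemma 7.** Let $\mathcal F$ have union $Y$ and satisfy $c(\mathcal F)=\rho(Y)$. For every cell $F$, there is a family $\mathcal Z$ with union $F\cap Y$ such that
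$$\rho(Y\cup F)+c(\mathcal Z)\le\rho(Y)+d(F)+1.$$

*Proof.* The incidence graph of $\mathcal F$ is a forest, since by (b) merging the members of a cycle would lower $c$. Suppose that $R$ of its components meet $F$. Root each of these at a point of $F$. Each member $X$ of a rooted component has a parent point $p(X)$, and its other points are its children.

Call $X$ *active* if it has a child in $F$. For active $X$, put
$$g(X)=\begin{cases}d(X\cap F)&\text{if }p(X)\in F,\\ d(X\cap F)+1&\text{if }p(X)\notin F.\end{cases}$$
Let $\mathcal Z$ consist of the roots, as singletons, and the sets $X\cap F$ for active $X$. Its union is $F\cap Y$. Add these sets in order of increasing depth. A set with $p(X)\in F$ creates no new component, so
$$c(\mathcal Z)\le R+\sum_{X\text{ active}} g(X). \tag{2}$$

Now start with $U=F$ and process the active members in order of increasing depth. To process $X$, *absorb* into $U$ both $X$ and all members above it that have not yet been absorbed. List these from the top as $X_1,\dots,X_m=X$. Put $x_{i-1}=p(X_i)$ and $Z=X\cap F$, and note that $x_0\in U$. We claim that
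$$d(U\cup X_1\cup\dots\cup X_m)\le d(U)+\sum_{i=1}^m d(X_i)-g(X). \tag{3}$$
There are four cases.

- If $p(X)\in F$, then $p(X)$ is a root or a child of an earlier active member. So $m=1$ and $|Z|\ge2$. Apply (a) with $Z$.
- If $p(X)\notin F$ and $m=1$, apply (a) with $Z+x_0$, and then (c).
- If $m\ge2$ and $Z$ is a singleton $\{x_m\}$, apply (b) to $X_1,\dots,X_m,U$ and the distinct points $x_0,\dots,x_m$.
- If $m\ge2$ and $|Z|\ge2$, first apply (a) to $U$ and $X$ with $Z$. Then apply (b) to $X_1,\dots,X_{m-1},U\cup X$ and the points $x_0,\dots,x_{m-1}$.

This proves (3). The final set $U$ and the unabsorbed members cover $Y\cup F$, and they form $\kappa(\mathcal F)-R+1$ components. Summing (3) gives
$$\rho(Y\cup F)\le c(\mathcal F)+d(F)+1-R-\sum_{X\text{ active}} g(X).$$
Adding (2) completes the proof. $\square$

**Lemma 8.** Let $Y\subseteq E$. Suppose that for every cell $F\not\subseteq Y$ there is a family $\mathcal Z_F$ with union $F\cap Y$ and $c(\mathcal Z_F)\le d(F)$. Then $\rho(S+x)>\rho(S)$ whenever $S\subseteq Y$ and $x\notin Y$.

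*Proof.* Take an optimal family $\mathcal G$ of cells covering $S+x$. Replace each member $F\not\subseteq Y$ by $\mathcal Z_F$. The new family $\mathcal G'$ covers $S$.

Each component of $\mathcal G'$ either contains a component of some $\mathcal Z_F$, or is a component of $\mathcal G$ in which nothing was replaced. Something was replaced in the component containing $x$. Therefore
$$\kappa(\mathcal G')\le\kappa(\mathcal G)-1+\sum_F\kappa(\mathcal Z_F).$$
It follows that $c(\mathcal G')\le c(\mathcal G)-1+\sum_F\big(c(\mathcal Z_F)-d(F)\big)<c(\mathcal G)$. $\square$

*Proof of Proposition 6.* Clearly $\rho(\emptyset)=0$ and $\rho(S)\le\rho(S+x)\le\rho(S)+1$. By the local rank axioms [9, §1.4], it suffices to show that $\rho(S+x)=\rho(S+y)=\rho(S)$ implies $\rho(S+x+y)=\rho(S)$.

Let $Y\supseteq S$ be maximal with $\rho(Y)=\rho(S)$. An optimal family covering $Y$ has union exactly $Y$. For each cell $F\not\subseteq Y$ we have $\rho(Y\cup F)\ge\rho(Y)+1$, so Lemma 7 supplies the hypothesis of Lemma 8. Thus $x,y\in Y$, as required. The rank is at most $c(\{E\})\le n+1$.

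To see that $H_u$ is a flat, apply Lemma 8 to $Y=H_u$. Take $\mathcal Z_F=\{F\cap H_u\}$, or the empty family if this intersection is empty. The hypothesis holds by (c).

Finally, suppose the rank is $n+1$. A hyperplane is the union of a family of cells with $c=n$. Discard singletons that lie in other members. Each remaining member contributes at least 1 to $c$, so there are at most $n$ of them. A member with $d=n-1$ equals some $H_u$ and leaves no room for other members. Every other member is a singleton or has at least two common labels. $\square$

## 4. Proof of Theorem 1

The upper bound is (1). For the lower bound we take about $q^n$ points, split into $K$ parts $D_a$. For each $a$, a set of $q$ hyperplanes will cover everything outside $D_a$ and miss $D_a$. About $\varepsilon q$ more will cover all of $D_a$ except any one chosen point. Auxiliary points will force every economical cover to have this form.

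### 4.1 Parameters

Fix $n\ge2$ and a large integer $k$. Put $K=2^k$, and define $\varepsilon>0$ by $K\varepsilon^n/n!=1-2K^{-2}$. Since $\varepsilon=\Theta_n(2^{-k/n})$, we may assume that
$$4K^{-2}<\varepsilon,\qquad 13k/K<\sqrt\varepsilon,\qquad (k+7n)\sqrt\varepsilon<\frac1{2n}. \tag{4}$$
Let $t$ be sufficiently large in terms of $n$ and $k$. Implied constants in this section may depend on $n$ and $k$. Put
$$q=\Big\lfloor \frac t{1+\varepsilon+k\sqrt\varepsilon}\Big\rfloor,\qquad w=\lfloor\sqrt\varepsilon\,q\rfloor,\qquad v=t+n-q-kw,\qquad N=K\binom vn.$$
Then $v=\varepsilon q+O(1)$, and
$$(1-3K^{-2})q^n\le N\le(1-K^{-2})q^n.$$
We will prove that $h(n,t)\ge N$. Letting $t\to\infty$ and then $k\to\infty$ gives the theorem.

For each $a\in\{0,1\}^k$, take sets of labels $U_a$ and $V_a$, of sizes $q$ and $v$. All these sets are disjoint, and their elements are the *main labels*. Let $D_a=\binom{V_a}{n}$. The $N$ elements of $E_0=\bigcup_aD_a$ are the *main points*.

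### 4.2 A sparse design

A *candidate* for $e\in E_0$ is a set consisting of the $n$ labels in $e$ and one label from each of the $K$ sets $U_b$. For a family $\mathcal S$ of sets, put
$$\operatorname{ex}(\mathcal S)=\sum_{B\in\mathcal S}|B|-\Big|\bigcup\mathcal S\Big|.$$

**Lemma 9.** One can choose a candidate $B_e$ for every $e\in E_0$ so that any $m$ of the chosen sets, where $2\le m\le n$, have $\operatorname{ex}<n(m-1)$.

The proof follows the construction of high-girth partial Steiner systems in [3, 5]. We use the following special case of [3, Theorem 1.16].

**Theorem (Delcourt–Postle).** For integers $R,g\ge2$ and $\beta\in(0,1)$, there is $\alpha>0$ such that the following holds for all large $D$. Let $G$ be a hypergraph on $P\sqcup Q$ whose edges have size at most $R$ and contain exactly one vertex of $P$. Suppose that vertices in $P$ have degree at least $(1+D^{-\alpha})D$, vertices in $Q$ have degree at most $D$, and any two vertices lie in at most $D^{1-\beta}$ edges. Let some matchings, of sizes between 3 and $g$, be *forbidden*. Suppose that for every $m$:

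- each edge lies in at most $\alpha D^{m-1}\log D$ forbidden matchings of size $m$;
- for $2\le l<m$, any $l$ edges lie in at most $D^{m-l-\beta}$ forbidden matchings of size $m$.

Then $G$ has a matching that covers $P$ and contains no forbidden matching.

*Proof of Lemma 9.* Let $G$ have one edge $\binom Bn$ for each candidate $B$. Let $P=E_0$, and let $Q$ consist of the other $n$-sets that occur. Put $D=\lceil(1-K^{-2})q^K\rceil$ and $\beta=1/(2K)$.

Vertices of $P$ have degree $q^K$. Consider a vertex of $Q$ with $j\ge1$ labels in $\bigcup U_b$. Its degree is at most $v^jq^{K-j}\le D$ if $j<n$, and is $Nq^{K-n}\le D$ if $j=n$. There are $O(q)$ labels and candidates have size $K+n$, so any two vertices lie in $O(q^{K-1})$ edges.

Call a family of $m$ candidates *bad* if $2\le m\le n$ and $\operatorname{ex}\ge n(m-1)$. Bad pairs correspond exactly to intersecting edges. Forbid the minimal bad families of size at least 3, all of which are matchings.

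Let $\mathcal S$ be forbidden, of size $m$, and let $\mathcal S'$ be a subfamily of size $l$, where $1\le l<m$. The number of labels used by $\mathcal S$ but not by $\mathcal S'$ is
$$(K+n)(m-l)-\operatorname{ex}(\mathcal S)+\operatorname{ex}(\mathcal S').$$
This is at most $K(m-1)$ if $l=1$. By minimality, it is at most $K(m-l)-1$ if $l\ge2$. So a given $\mathcal S'$ has $O(D^{m-1})$ or $O(D^{m-l-1/K})$ such extensions, respectively. The theorem applies, and its matching gives the sets $B_e$. $\square$

No two of the sets $B_e$ share $n$ labels. Consequently:

$$\text{one label lies in at most }q^{n-1}\text{ sets }B_e,\text{ and two labels lie in at most }q^{n-2}. \tag{5}$$

Indeed, a set $B_e$ containing $j$ given labels is determined by its labels in $n-j$ further sets $U_b$.

Call $u\in U_a$ *heavy* if it lies in at least $\frac34q^{n-1}$ sets $B_e$, and *light* otherwise. Each $B_e$ meets $U_a$ once. By (5) and the lower bound on $N$, each $U_a$ has at most $12q/K^2$ light labels.

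Give the main point $e\in D_a$ the label set
$$A_e=B_e\setminus U_a.$$
For $u\in U_a$, the points $e\in D_a$ with $u\in B_e$ pairwise share no $(n-1)$-subset of $V_a$. So there are at most $v^{n-1}\le q^{n-1}/4$ of them. Thus $H_u$ contains at least $q^{n-1}/2$ main points whenever $u$ is heavy.

### 4.3 Auxiliary points and the matroid

For $i\in[k]$ and $b\in\{0,1\}$, add a set of new labels $W_{i,b}=\{(i,b,j):j\in\mathbb Z_w\}$. We add two kinds of *auxiliary points*.

*Pair points.* For each $i$, each $u\in W_{i,0}$ and each $u'\in W_{i,1}$, add a point with label set $\{u,u'\}$.

*Link points.* Partition each $U_a$ into *groups*. Each light label forms its own group. The heavy labels form at most $\lceil q/w\rceil$ groups of size at most $w$. Number the groups of all the sets $U_a$ together as $P_1,\dots,P_\gamma$. Then $\gamma\le12q/K+O(1)$, so $k\gamma\le w$ by (4).

For each group $P_g\subseteq U_a$, choose a surjection $\pi_g:\mathbb Z_w\to P_g$. For each $j\in\mathbb Z_w$, add a point with label set
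$$\{\pi_g(j)\}\cup\{(i,\,1-a_i,\,j+ig):i\in[k]\}.$$

*An auxiliary point shares at most one label with any other point.* Only the case of two link points needs comment. If they come from the same group, they share no $W$-label. If they come from groups $g\ne g'$, they share no main label. Two common $W$-labels would then give $(i-i')(g-g')\equiv0\pmod w$ with $i\ne i'$, which is impossible because $k\gamma\le w$.

We now check (C). Any two points share fewer than $n$ labels, so $d\ge1$ on pairs. This settles the cases $m=2$ and $m\ge n+1$. If $m\ge3$ and some $x_i$ is auxiliary, the left side of (C) is at least $2(n-1)+1\ge n+1$.

It remains to consider a set $S=\{x_1,\dots,x_m\}$ of main points with $3\le m\le n$. A label on $j$ of these points, where $1\le j<m$, is shared by at most $j-1$ consecutive pairs. A label on all of them is shared by $m$ pairs. Deleting labels from sets does not increase $\operatorname{ex}$, so Lemma 9 gives
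$$\sum_i|A_{x_i}\cap A_{x_{i+1}}|\le n(m-1)-1+|A(S)|.$$
This is (C).

Let $M$ be the matroid given by Proposition 6 on the set $E$ of all main and auxiliary points. Adding $n$ labels of $V_a$ to a set $I$ one at a time gives a strictly decreasing chain of flats $F_I$. It starts at $E$ and ends at a single point, which has rank 1. Hence $M$ has rank $n+1$, and
$$\rho(F_I)=n+1-|I|\qquad\text{for }I\subseteq V_a,\ |I|\le n. \tag{6}$$
By Proposition 6 and (5), *an unlabelled hyperplane contains at most $nq^{n-2}$ main points and at most $n$ auxiliary points.*

For $e\in D_a$, consider the $t$ labels in
$$U_a\ \cup\ (V_a\setminus e)\ \cup\ \bigcup_iW_{i,a_i}.$$
Their flats miss $e$. They cover all other main points, all pair points, and the link points of groups in $U_a$. They also cover the link points of groups in $U_b$ for $b\ne a$, because $1-b_i=a_i$ for some $i$. So $E\setminus\{e\}$ is covered by $t$ hyperplanes.

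It now suffices to show that $E$ is not covered by $t$ hyperplanes. For then a minimal subset of $E$ that is not so covered must span $M$ and contain all $N$ main points.

### 4.4 There is no cover

Suppose that $\mathcal C$ is a cover of $E$ by at most $t$ hyperplanes.

**Step 1: $\mathcal C$ contains $\bigcup_iW_{i,a_i}$ for some $a$.** The unlabelled members cover $O(q^{n-1})$ main points in total, and the $W$-labels cover none. By (4) and (5), $\mathcal C$ contains at least $(1-\varepsilon)q$ main labels.

The unlabelled members cover at most $nt$ pair points. So $|W_{i,0}\setminus\mathcal C|\cdot|W_{i,1}\setminus\mathcal C|\le nt$ for every $i$. Choose $a_i$ with $|W_{i,a_i}\setminus\mathcal C|\le\sqrt{nt}$.

Call a member of $\mathcal C$ *stray* if it is unlabelled or belongs to some $W_{i,1-a_i}$. The number of strays is at most
$$t-(1-\varepsilon)q-k\big(w-\sqrt{nt}\big)\le3\varepsilon q.$$
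If $u\in W_{i,a_i}\setminus\mathcal C$, then the $w$ pair points in $H_u$ are covered by strays. Each stray covers at most $n$ of them. This is impossible, since $3n\varepsilon q<w$.

**Step 2: $\mathcal C$ contains $U_a$.** Fix a group $P_g\subseteq U_a$. Each of its $w$ link points is covered by its main label or by a stray. The strays cover at most $3n\varepsilon q<w$ of these points. So $\mathcal C$ omits at most $3n\varepsilon q$ labels of $P_g$, and omits none if $|P_g|=1$.

Thus the omitted labels of $U_a$ are all heavy, and there are at most $3n\varepsilon q\lceil q/w\rceil\le6n\sqrt\varepsilon\,q$ of them. By (4),
$$|\mathcal C\setminus U_a|\le t-q+6n\sqrt\varepsilon\,q\le(k+7n)\sqrt\varepsilon\,q<\frac q{2n}.$$
Suppose that $u\in U_a$ is omitted. Then $H_u$ has at least $q^{n-1}/2$ main points, all covered by $\mathcal C\setminus U_a$. Each member covers at most $nq^{n-2}$ of them, a contradiction.

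**Step 3: some point of $D_a$ is uncovered.** The $q+kw$ members found in Steps 1 and 2 miss $D_a$. Let $\mathcal C'$ consist of the other members, so $|\mathcal C'|\le v-n$.

Suppose that $I\subseteq V_a$, that $|I|<n$, and that no member of $\mathcal C'$ contains $F_I$. This holds for $I=\emptyset$. The flats $F_{I+u}$ with $u\in V_a\setminus I$ are distinct, and by (6) any two of them span $F_I$. So each member of $\mathcal C'$ contains at most one of them. There are more than $v-n$ of these flats, so one lies in no member of $\mathcal C'$.

After $n$ steps we reach a point of $D_a$ that is uncovered. This contradiction proves Theorem 1. $\square$

## 5. Proof of Theorem 3

### 5.1 Locally representable matroids

Fix $0<\delta<1/10$ and an integer $r\ge2/\delta$. Put $L=8r/\delta^2$. We work in the bipartite incidence graph between points and labels, and assume the following.

**(S)** Any $p$ points and $s$ labels with $p+s\le L$ span at most $(1-5\delta)rp+\delta^2rs$ edges.

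**Proposition 10.** Under (S), there is a matroid on $E$ of rank at most $r$ with these properties.

1. Every $H_u$ is a flat.
2. Let $I$ be a set of at most two labels, and let $S\subseteq F_I$ have size $r-|I|$. Let $T$ be a set of at most $|I|$ points with no label in $I$. If every label outside $I$ is on at most $\delta r$ points of $S\cup T$, then $S\cup T$ is independent.

We realize small subgraphs by generic vectors and show that the realizations agree. The order-swapping argument comes from Lovász, Saks and Schrijver [8]. The bounded closures are in the style of Hrushovski [7].

*Proof.* Put $\theta(x)=(1-3\delta)r$ if $x$ is a point, and $\theta(x)=2\delta r$ if $x$ is a label. Every nonempty vertex set $B$ with $|B|\le L$ contains a vertex $x$ with
$$\deg_B(x)\le\theta(x)-\delta r. \tag{7}$$
Otherwise, by (S), its number of edges $m>0$ would satisfy $m\le\big(\frac{1-5\delta}{1-4\delta}+\delta\big)m<m$.

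**Realizations.** Let $|B|\le L$. Call an ordering of $B$ *admissible* if each $x$ has at most $\theta(x)$ earlier neighbours. Such orderings exist by (7).

Following an admissible ordering, assign to each $x$ a vector $z_x\in\mathbb C^r$. Take $z_x$ in the subspace orthogonal to the vectors of its earlier neighbours, for the standard bilinear form. Choose it generically over the field $\mathbb K$ generated by all earlier coordinates. This means that its coefficients in a $\mathbb K$-basis of that subspace are algebraically independent over $\mathbb K$.

The ordering determines the ideal of polynomial relations over $\mathbb Q$ among all the coordinates. We claim that this ideal is the same for all admissible orderings.

Any two admissible orderings are connected, through admissible orderings, by swaps of consecutive vertices. Indeed, the last vertex $x$ of the second ordering has $\deg_B(x)\le\theta(x)$. So we can move it to the end of the first ordering and use induction.

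Consider a swap of $x$ and $y$. Let $\mathbb K$ be the field generated before both. Let $W_x,W_y$ be the subspaces determined by their neighbours that precede both. If $x$ and $y$ are not adjacent, either order gives a generic point of $W_x\times W_y$.

If they are adjacent, one is a point and the other is a label. The bilinear form on $W_x\times W_y$ has rank at least $r-\theta(x)-\theta(y)=\delta r\ge2$, so it is an irreducible polynomial. In either order, $(z_x,z_y)$ is a zero of this polynomial with transcendence degree $\dim W_x+\dim W_y-1$ over $\mathbb K$. Hence this polynomial generates its ideal of relations on $W_x\times W_y$ in both cases. The claim follows.

**Closures.** Let $S$ be a vertex set with $|S|\le2r$. An *$S$-core* is a set $B\supseteq S$ with $|B|\le L$ such that $\deg_B(x)>\theta(x)$ for all $x\in B\setminus S$. By (S), the number $m$ of edges of an $S$-core satisfies
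$$m\le r|S|+\Big(\frac{1-5\delta}{1-3\delta}+\frac\delta2\Big)m\le r|S|+(1-\delta)m.$$
So $m\le r|S|/\delta$. Every vertex of $B\setminus S$ has degree more than $2\delta r$, which gives $|B|\le(1+\delta^{-2})|S|\le L/2$.

The union of two $S$-cores is therefore an $S$-core, and there is a largest one, $\overline S$. In the same way, $S'\subseteq S$ implies $\overline{S'}\subseteq\overline S$. Applying (7) to $\overline S\setminus S$ shows that

$$\overline S=S\ \text{ if every vertex outside }S\text{ has at most }\delta r\text{ neighbours in }S. \tag{8}$$

Suppose that $\overline S\subsetneq B$ and $|B|\le L$. Then $B$ is not an $S$-core, so some $x\in B\setminus\overline S$ has $\deg_B(x)\le\theta(x)$. Removing such vertices repeatedly shows that $B$ has an admissible ordering that begins with $\overline S$. So the vectors of $S$ satisfy the same relations in the realizations of $B$ and of $\overline S$.

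**The matroid.** Declare a set $S$ of at most $r$ points independent if its vectors are linearly independent in the realization of $\overline S$. Any set $X$ of at most $2r$ points has all its independent subsets described by the single realization of $\overline X$. Each instance of the independence axioms involves at most $2r$ points, so we obtain a matroid.

Suppose that $x\notin H_u$ is spanned by an independent set $S\subseteq H_u$. Then $z_x\cdot z_u=0$ in the realization of $\overline{S+x+u}$. But $\overline{\{x,u\}}=\{x,u\}$ by (8), and this set has no edge, so $z_x\cdot z_u\ne0$. This proves property 1.

In property 2, the set $I\cup S\cup T$ is its own closure by (8). Realize it in the order $I,S,T$. The vectors of $S$ are generic in a subspace of dimension $r-|I|$, and those of $T$ are generic in $\mathbb C^r$. So they are independent. $\square$

### 5.2 A random system on a tree

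Fix $\delta$ as above, and let $r=n+1$. Assume that $r\ge r_0(\delta)$ and $t\ge t_0(\delta)$, where both thresholds are sufficiently large. No relation between $r$ and $t$ is needed. Put
$$\ell=\lceil\delta^{-3}\rceil,\qquad K=\lfloor t^{(1-7\delta)r/\ell}\rfloor,\qquad E=[K]^\ell.$$
Then $r^2t^5\le K\le t^{\delta^3r}$ and $t^{(1-8\delta)r}\le|E|\le t^{(1-7\delta)r}$.

Let $t_1=t$, let $t_{j+1}=\lfloor t_j/21\rfloor$ for $j<\ell$, and let $t_{\ell+1}=0$. Put $q_j=t_j-t_{j+1}$. For $j\le \ell$ and some constant $c_\delta>0$, we have
$$q_j\ge c_\delta t,\qquad t_j\le1.05\,q_j,\qquad q_i\ge20t_j\ \text{ for }i<j.$$

For a word $w$ over $[K]$, let $E_w$ be the set of points with prefix $w$. For each word $w$ of length $j-1<\ell$ and each $a\in[K]$, create a class $U_{wa}$ of $q_j$ new labels. The points of $E_w\setminus E_{wa}$ are *eligible* for this class, and each independently receives a uniformly random label from it. Each point has fewer than $\ell K$ labels, and there are at most $t^r$ labels in all.

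**Lemma 11.** With positive probability, (S) holds and the following hold for every word $w$ of length $j-1<\ell$. Here $q=q_j$ and $N=|E_w|$, and $c>0$ is an absolute constant.

- **(R1)** $|F_I\cap E_w|\le2N/q^{|I|}$ whenever $1\le|I|\le3$.
- **(R2)** $|H_u|\ge N/(2q)$ for all $a$ and all $u\in U_{wa}$.
- **(R3)** If a set $X$ of at most $t_j$ labels has at most $0.95q$ labels in each $U_{wa}$, then at least $cN$ points of $E_w$ have no label in $X$.

*Proof.* In a violation of (S), we may assume that each of the $s$ labels has an eligible point among the $p$ points. The number of such choices is at most
$$|E|^p(L\ell Kt)^s\le t^{(1-7\delta)rp+2\delta^3rs}.$$
Let $m$ be the least integer exceeding the bound in (S). Then $m\ge rp/2$, so $ps/m\le16/\delta^2$. The probability of at least $m$ edges is at most $\binom{ps}m(c_\delta t)^{-m}\le t^{-(1-\delta)m}$. The product of these two bounds is at most $t^{-p-s}$. Summing over $p,s\ge1$ shows that (S) fails with probability at most $(t-1)^{-2}$.

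A label occurring on $E_w$ belongs to a class $U_{w'a}$ of one of two kinds. In the first kind, $w'$ is a prefix of $w$, possibly $w$ itself, and the class has at least $q$ labels. In the second kind, $w'$ properly extends $w$, and at most $N/K\le N/t^3$ points are eligible. So the mean in (R1) is at most $N/q^{|I|}$. The mean in (R2) is $(1-1/K)N/q$.

In (R3), at least $N/2$ points of $E_w$ are ineligible for all labels of the second kind in $X$. The fractions $x_i$ that $X$ takes from classes of the first kind satisfy $x_i\le0.95$ and $\sum x_i\le1.05$. So each of these points avoids $X$ with probability at least $\prod(1-x_i)\ge\exp(-21)$. Take $c=\exp(-21)/4$.

By Chernoff's bound, each instance of (R1)–(R3) fails with probability $\exp(-\Omega(K/t^3))\le\exp(-\Omega(r^2t^2))$. There are at most $t^{3rt}$ instances, so a union bound completes the proof. $\square$

Fix such an outcome, and let $M$ be the matroid given by Proposition 10. Each $H_u$ is a proper flat, so it has rank at most $r-1$.

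**Lemma 12.** In the notation of Lemma 11, let $G$ be a flat of rank less than $r$ with $|G\cap E_w|>3N/q^2$. Then $G=H_u$ for some label $u$.

*Proof.* Put $G'=G\cap E_w$ and $\eta=q^{-1/3}$. Choose a maximal set $I$ of at most three labels with $|G'\cap F_I|\ge\eta^{|I|}|G'|$. By (R1), $|I|\le2$. Let $P=G'\cap F_I$. Then $|P|\ge K/t^3\ge r^2t^2$, and every label outside $I$ is on fewer than $\eta|P|$ points of $P$.

Sample $r-|I|$ points of $P$ independently and uniformly. They are distinct with probability at least $1-t^{-2}$. Put $m=\lceil\delta r/2\rceil\le\delta r-2$. To bound the probability that $m+1$ samples share a label outside $I$, choose the samples and then a label of the first one. This gives the bound
$$2^r\ell K\eta^m\le2^r\ell\,t^{\delta^3r}(c_\delta t)^{-\delta r/6}<\tfrac12.$$
So there is a set $S\subseteq P$ of size $r-|I|$ such that every label outside $I$ is on at most $\delta r-2$ of its points. By Proposition 10, $S$ is independent. In particular, $I\ne\emptyset$.

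If $G\cap H_u$ has rank $r-1$ for some $u\in I$, then $G=H_u$ and we are done. Otherwise $|I|=2$, and $G\cap H_u=\operatorname{cl}(S)\subseteq F_I$ for both $u\in I$. By (R1), we can choose a set $T$ of two points in $G'\setminus F_I$. They have no label in $I$. By Proposition 10, $S\cup T$ is an independent subset of $G$ of size $r$, a contradiction. $\square$

*Proof of Theorem 3.* Lemma 12, applied to $G=E$ and the empty word, shows that $M$ has rank $r$. For a point $x=x_1\cdots x_\ell$, the classes $U_{x_1},U_{x_1x_2},\dots,U_x$ contain $t$ labels in total. Their flats cover exactly $E\setminus\{x\}$.

We prove by downward induction on $j$ that, for every word $w$ of length $j-1$, the set $E_w$ is not covered by $t_j$ hyperplanes of $M$. This is trivial for $j=\ell+1$.

Let $j\le\ell$, and suppose that $\mathcal C$ is such a cover. By Lemma 12, its unlabelled members cover at most $1.05q\cdot3N/q^2<cN$ points of $E_w$. By (R3), $\mathcal C$ contains more than $0.95q$ labels of some class $U_{wa}$. It therefore has fewer than $0.1q$ other members.

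Suppose that $u\in U_{wa}\setminus\mathcal C$. Then these other members cover $H_u$. By (R1) and Lemma 12, each covers at most $3N/q^2$ of its points. So $|H_u|<0.3N/q$, contrary to (R2).

Thus $U_{wa}\subseteq\mathcal C$. The flats of these labels miss $E_{wa}$, so $E_{wa}$ is covered by at most $t_j-q_j=t_{j+1}$ hyperplanes. This contradicts the induction hypothesis.

The case $j=1$ shows that $M$ is minimally $(t+1)$-thick. Hence $h(n,t)\ge|E|\ge t^{(1-8\delta)n}$ whenever $n+1\ge r_0$. For $n+1<r_0$, inequality (1) gives $h(n,t)\ge(t/r_0)^n\ge t^{(1-8\delta)n}$ for large $t$. Taking $\delta\le\varepsilon/8$ completes the proof. $\square$

## 6. The exponent for small $t$

Theorem 2 and (1) give $h(n,t)=t^{\Theta(n)}$ for all $n\ge1$ and $t\ge2$, with absolute implied constants. We have not determined the exact exponential rate for any fixed $t$.

For $t=2$ this rate is tied to Ramsey theory. Order the elements of a minimally round matroid. For each $x$, fix two hyperplanes whose union is $E\setminus\{x\}$, and colour each pair $x<y$ by the first of these that contains $y$. A monochromatic clique is independent, so $h(n,2)<R(n+2,n+2)$. Proving $h(n,2)=2^{(1-o(1))n}$ would therefore give the same lower bound for diagonal Ramsey numbers.
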